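\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{consequence}{Physical implication}
\newtheorem*{condR}{Condition (R)}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\dd}{{\mathrm d}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\beq}{\begin{equation}}
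\newcommand{\eeq}{\end{equation}}

\title{\bf Selection rules for test particles\\ in Kaluza-Klein models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A geodesic on $M_4\times K$ describes a test particle whose rest mass and charges vary in the presence of massive gauge fields or Higgs-like scalars. Baptista found the rates of variation and some constants of motion. This paper determines which finite changes can occur. The vacuum metric on $K$ is arbitrary. Let $G$ be a compact, connected group of isometries that has a free orbit of codimension at least two. For a generic $G$-multiplet of gauge fields or scalars, two states in an explicit open dense set are connected by a field pulse if and only if they have the same Casimir invariants for the part of $G$ under which the multiplet is neutral. The pulse can be arbitrarily weak, and there are no other continuous constants of motion. In particular, on any $K$ of dimension at least two, one generic massive field converts every state with non-zero internal momentum into every other. On flat tori, all these changes of internal state are produced by explicit solutions of the vacuum Einstein equations. Finally, mass variation can be bounded only if the gauge fields generate a finite-dimensional, compact Lie algebra.

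\medskip\noindent
{\bf Keywords:} Kaluza-Klein theories; geodesic motion; rest mass; charge; selection rules; controllability.
\end{abstract}

\tableofcontents

\section{Introduction and overview of results}

This paper studies the net effect of massive fields on a test particle that follows a geodesic on $P=M_4\times K$. The particle starts in the vacuum, crosses a region with gauge fields or Higgs-like scalars, and returns to the vacuum. We ask what its final mass, charges and velocity can be. In particle physics, such questions are answered by selection rules, and one expects that every process not forbidden by a symmetry can happen. We will prove a version of this principle for higher-dimensional geodesics.

The starting point is the work of Baptista \cite{Bap2}. It considers metrics $g_P$ for which $P\to M_4$ is a Riemannian submersion. They correspond to triples $(g_M,A,g_K)$, where the gauge one-form $A$ takes values in the vector fields on $K$ and the internal metric $g_K$ may depend on the point of $M_4$. Components of $A$ along non-Killing vector fields are massive gauge fields \cite{Bap1}. In units with $c=1$, the main results of \cite{Bap2} are the formulae
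\beq\label{Rates}
\frac{\dd\, m^2}{\dd s}=-(\dd^A g_K)_{\dot\gamma_M}(\dot\gamma^{\mathcal V},\dot\gamma^{\mathcal V})\ ,
\qquad\quad
\frac{\dd\, q_\xi}{\dd s}=g_P\big([\xi,A(\dot\gamma_M)],\,\dot\gamma\big)
\eeq
for the variation of mass and charge along a geodesic with momentum $\dot\gamma$. Here $\dd^Ag_K$ is the gauge-covariant derivative of the internal metric and $\dot\gamma^{\mathcal V}$ is the vertical part of $\dot\gamma$. In the second formula, $g_K$ is constant and $\xi$ is one of its Killing fields. That paper also finds one constant of motion for each abelian or simple summand of the Killing algebra that commutes with the massive fields. Mass variation in five dimensions had been noticed earlier \cite{Kovacs,GK}. The same backgrounds have since been used to study spinors, for example in \cite{Bap3}.

The rates \eqref{Rates} do not tell us how far mass and charge can move. Their right-hand sides oscillate with the internal motion, so the changes might fail to accumulate. There might also be further constants of motion. To our knowledge, these questions have not been settled before. The following paragraphs summarize the answers obtained here.

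\subsubsection*{The selection rules}

Let $K$ be a closed, connected manifold with an arbitrary vacuum metric $g$. Let $G$ be a compact, connected group of isometries, possibly trivial, whose Lie algebra $\fg$ labels the massless gauge fields under consideration. The other fields form a multiplet in a representation $V$ of $G$. They can be gauge fields or Higgs-like scalars. Denote by $\fn\subset\fg$ the ideal that acts trivially on $V$. A pulse is a compactly supported configuration of these fields on Minkowski space.

The state of a particle consists of its 4-velocity $U$ and a point $z=(y,p)$ of $T^*K$, recording its internal position and momentum. Its $\fn$-charges form a vector $J_\fn(z)\in\fn^*$. We assume that
\begin{itemize}
\item[{\bf (H)}] $G$ acts freely at some point of $K$, and $\dim K-\dim G\geq 2$.
\end{itemize}
The first requirement is automatic when $G$ is a torus. Call $z$ \emph{regular} if $y$ has trivial isotropy and the internal velocity is not tangent to the orbit $G\cdot y$. Regular states form an open dense set. The main result, theorem \ref{Main}, says that for a generic multiplet and all regular $z$ and $z'$,
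\beq\label{Rule}
\begin{array}{c}\text{some pulse takes}\\ (U,z)\text{ to }(U',z')\end{array}
\quad\Longleftrightarrow\quad
\begin{array}{c}J_\fn(z)\text{ and }J_\fn(z')\text{ lie on}\\ \text{the same coadjoint orbit.}\end{array}
\eeq
The final state is attained exactly, and the pulse can be as small as desired in any $C^r$ norm.

So, apart from the norm of $\dot\gamma$, the constants of motion common to all pulses are the functions of the Casimir invariants of $\fn$. The number of independent ones is the rank of $\fn$. Those of \cite{Bap2} are the linear and quadratic invariants. The fact that a non-abelian charge moves on a coadjoint orbit is classical for massless fields \cite{Kerner,Wong,Sternberg,Weinstein,Montgomery}, and the forward implication in \eqref{Rule} is an easy extension of it. The new statement is the converse.

When $G$ is trivial, every state with $p\neq0$ is regular and the right-hand side of \eqref{Rule} always holds. Thus, on any $K$ of dimension at least two, a single generic massive field connects all those states. When $G$ is the electromagnetic $\mathrm U(1)$, a generic neutral field changes everything except the charge, and a generic charged field changes the charge as well.

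\subsubsection*{Einstein backgrounds}

Like the backgrounds in \eqref{Rates}, the pulses above are not required to solve field equations. One may wonder whether the Einstein equations impose further rules. Section \ref{Waves} shows that they impose none on the internal state when $K$ is a flat torus of dimension at least two. We write down Ricci-flat submersive metrics with constant $g_K$ and a massive, charged gauge field. They are flat outside a slab, and they take any internal state with $p\neq0$ to any other.

\subsubsection*{Special gauge algebras}

Some models use massive fields that are far from generic. An example in \cite{Bap2} has a compact Lie group as internal space, with a left-invariant metric and gauge fields along the left- and right-invariant vector fields. Section \ref{Bounded} shows that \eqref{Rule} holds in this model too, for all states with $p\neq0$. Here the Casimir invariants keep the ratio of final to initial mass bounded. We then prove that, on any $K$, such a bound forces the gauge fields to generate a finite-dimensional, compact Lie algebra.

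\subsubsection*{Methods and limitations}

The method is to regard the fields along the worldline as controls for the geodesic flow of $K$. The principle that recurrence and a rank condition imply controllability is due to Lobry and Bonnard \cite{Lobry,Bonnard}. It was applied to systems with symmetry in \cite{BPR}. Mandorino proved transitivity for generic pairs of Hamiltonians, including controllability on compact symplectic manifolds \cite{Mandorino}. Mechanical systems controlled by potentials are studied in \cite{KPS}. These results do not cover our problem. Here the drift is a prescribed geodesic flow on a non-compact phase space, and the only control Hamiltonians available are equivariant and, to first order, linear or quadratic in $p$. The main work is to prove the rank condition within this small class, at every regular state, and to prove recurrence on every level set of the charges.

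The analysis is classical and neglects back-reaction. Weak pulses may have to last a long time, and we give no estimate of it. For non-trivial $G$, we do not classify the transitions between non-regular states. The results on Einstein backgrounds are limited to flat tori.

\section{Geodesic motion as a control system}
\label{Control}

\subsection*{Equations of motion}

We use the conventions of \cite{Bap2}, with the affine parameter chosen so that the momentum is $\dot\gamma$. Put $k=\dim K$. On a vector $E=E_M+E_K$, the submersive metric is
\beq\label{Metric}
g_P(E,E)=g_M(E_M,E_M)+g_K\big(E_K-A(E_M),\,E_K-A(E_M)\big)\ .
\eeq
Let $\gamma=(\gamma_M,\gamma_K)$ be a future-directed causal geodesic. Its internal state is the point $z=(y,p)\in T^*K$ with $y=\gamma_K$ and $p=g_K(\dot\gamma_K-A(\dot\gamma_M),\,\cdot\,)$. For a vector field $w$ on $K$, write $\mu_w(z)=p(w_y)$. The rest mass and the charges are
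\beq\label{Mass}
m^2=-g_M(\dot\gamma_M,\dot\gamma_M)=m_0^2+g_K^{-1}(p,p)\ ,\qquad\quad q_\xi=-\mu_\xi\ .
\eeq
The number $m_0^2=-g_P(\dot\gamma,\dot\gamma)\geq0$ is conserved on every background, and we fix it throughout. It vanishes for null geodesics. The 4-velocity is $U=\dot\gamma_M/m$.

Let $\pi$ be the momentum conjugate to $x\in M_4$. Inverting \eqref{Metric} gives the geodesic Hamiltonian
\beq\label{FullHamiltonian}
\mathcal H=\tfrac12\,g_M^{-1}(\pi+\mu_A,\,\pi+\mu_A)+\tfrac12\,g_K^{-1}(p,p)\ .
\eeq
Hamilton's equations say that $\dot\gamma_M$ is $g_M$-dual to $\pi+\mu_A$, and that $z(s)$ follows the flow on $T^*K$ of the $s$-dependent Hamiltonian
\beq\label{InternalHamiltonian}
\tfrac12\,g_K(\gamma_M(s))^{-1}(p,p)+\mu_{A(\dot\gamma_M(s))}\ .
\eeq
This flow preserves the zero section. So if $p\neq0$ initially, then $p$ never vanishes and $\gamma_M$ is always timelike. Geodesics with $p=0$ are horizontal and project to geodesics of $g_M$. We leave them aside.

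\subsection*{Multiplets and pulses}

From now on, norms, divergences and the vector $p^\sharp$ dual to $p$ refer to the vacuum metric $g$. Let $H=\frac12|p|^2$, and let $\phi_s$ be its flow on $T^*K$. We identify $\fg$ with a space of Killing fields. Let $V\neq0$ be a finite-dimensional real representation of $G$.

A \emph{vector multiplet} of type $V$ is an equivariant linear map $e$ from $V$ to the divergence-free vector fields on $K$. A \emph{scalar multiplet} is an equivariant linear map $e$ from $V$ to the fields of trace-free, symmetric endomorphisms of $TK$. We treat both kinds together. The multiplets of the chosen kind form a Fr\'echet space $\EE$ with the $C^\infty$ topology.

A \emph{pulse} is a background where $g_M$ is the Minkowski metric and
\beq\label{Pulse}
\begin{aligned}
A&=A_0+e(B)\ , &\quad g_K&=g &&\text{(vector multiplet)},\\
A&=A_0\ , &\quad g_K&=g\big(\exp(-e(B))\,\cdot\,,\,\cdot\,\big) &&\text{(scalar multiplet)}.
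\end{aligned}
\eeq
Here $A_0$ is a $\fg$-valued one-form on $M_4$. The field $B$ is a $V$-valued one-form in the first line and a $V$-valued function in the second. Both fields are smooth and compactly supported. The internal volume form is the same as in the vacuum.

Along a geodesic, put $\eta=A_0(\dot\gamma_M)$, and put $v=B(\dot\gamma_M)$ or $v=B(\gamma_M)$ according to the kind of multiplet. Then \eqref{InternalHamiltonian} becomes
\beq\label{System}
\mu_{\eta(s)}+H_{v(s)}\ ,\qquad\text{with}\quad
H_v=H+\mu_{e(v)}\quad\text{or}\quad H_v=\tfrac12\,g\big(\exp(e(v))\,p^\sharp,\,p^\sharp\big)\ .
\eeq
We call $(\eta(s),v(s))$ the control. Define $f_w=\mu_w$ if $w$ is a vector field, and $f_w=\frac12g(wp^\sharp,p^\sharp)$ if $w$ is an endomorphism. In both cases,
\[
H_v=H+f_{e(v)}+O(|v|^2)\ .
\]

A pulse \emph{takes} $(U,z)$ to $(U',z')$ if it has a geodesic with these states at $s=0$ and at some $s=S>0$, such that $\gamma_M$ meets the support of the pulse only for $0<s<S$. It is convenient to have a stronger notion. Fix an inertial frame, an integer $r\geq0$ and a number $\varepsilon>0$. We write
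\[
(U,z)\reach(U',z')
\]
if, in addition, $\|(A_0,B)\|_{C^r}<\varepsilon$ and the support lies in the open causal diamond with vertices $\gamma_M(0)$ and $\gamma_M(S)$. Free motion is a special case. This relation is transitive. Indeed, we can translate a second pulse so that its diamond starts where the first one ends. The two supports are then disjoint, and neither meets the other part of the worldline.

\subsection*{Realizing controls by pulses}

The control depends on the worldline, which itself reacts to the fields. Nevertheless, it can be prescribed freely.

\begin{lemma}\label{Realization}
Fix a 4-velocity $U$ and a number $T>0$. Let $z(s)$, for $0\leq s\leq T$, be a trajectory of \eqref{System} with $p\neq0$, for a smooth control with compact support in $(0,T)$. Then some pulse takes $(U,z(0))$ to $(U,z(T))$.

Moreover, let $a_1,\dots,a_d$ be such controls, and let $\Psi(z,\zeta)$ be the endpoint of the trajectory that starts at $z$ with control $\sum\zeta_ia_i$. If $z_0$ has $p\neq0$, then $(U,z)\reach(U,\Psi(z,\zeta))$ for all $(z,\zeta)$ sufficiently close to $(z_0,0)$.
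\end{lemma}

\begin{proof}
Take inertial coordinates $(t,\bx)$ with $U=\partial_t$. Define $m(s)>0$ by $m^2=m_0^2+2H(z(s))$ for a vector multiplet, and by $m^2=m_0^2+2H_{v(s)}(z(s))$ for a scalar multiplet. Put $t(s)=\int_0^sm$, and regard $\eta$, $v$ and $m$ as functions of $t$. With a cut-off function $\chi(\bx)$ equal to $1$ near the origin, set
\[
A_0=\chi\,\frac{\eta}{m}\,\dd t\ ,\qquad\qquad B=\chi\,\frac{v}{m}\,\dd t\quad\text{or}\quad B=\chi\,v\ .
\]
Near $\bx=0$ the fields depend only on $t$, and $A$ has no spatial components. So \eqref{FullHamiltonian} shows that a particle initially at rest at $\bx=0$ stays there. For this particle, \eqref{Mass} reads $\dot t^{\,2}=m_0^2+g_K^{-1}(p,p)$. Together with \eqref{InternalHamiltonian}, this is a closed system for $(t,z)$. By construction, its solution is $(t(s),z(s))$.

For $(z,\zeta)$ near $(z_0,0)$, the fields vanish outside a fixed compact interval of $t$ that stays away from $0$ and $t(T)$. So a fixed $\chi$ with small support places the pulse inside the diamond. The fields depend smoothly on $(z,\zeta)$ and vanish when $\zeta=0$. Hence their $C^r$ norm is less than $\varepsilon$ near $(z_0,0)$.
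\end{proof}

One can also accelerate the particle without disturbing its internal motion.

\begin{lemma}\label{Boost}
Suppose that $F(s)=f_{e(v)}(\phi_sz)$ has no zeros on $[0,T]$, for some $v\in V$. Then every 4-velocity $U$ has a neighbourhood such that $(U_1,z)\reach(U_2,\phi_Tz)$ for all $U_1$ and $U_2$ in it.
\end{lemma}

\begin{proof}
Use the same coordinates, and let $m$ be the mass of $z$. With a fixed smooth step function, constant near $0$ and $T$, interpolate between the spatial parts of $mU_1$ and $mU_2$. Call the result $\bp(s)$. Define a worldline from the origin by $\dot\bx=\bp$ and $\dot t=E=(m^2+|\bp|^2)^{1/2}$. Writing $s=s(t)$, set $A_0=0$ and
\[
b(t,\bx)=-\chi(\bx)\,\frac{(\bx-\bx(s))\cdot\dot\bp(s)}{F(s)}\ ,\qquad\quad
B=\frac bE\,v\,\dd t\quad\text{or}\quad B=b\,v\ .
\]
Fix $\chi$ with small support. For $U_1$ and $U_2$ close to $U$, we have $\chi=1$ near the worldline, the pulse lies in the diamond, and its $C^r$ norm is $O(|U_1-U_2|)$.

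The field $B$ vanishes on the worldline, so $\phi_sz$ solves the internal equation. In both cases, the spatial force given by \eqref{FullHamiltonian} is $-\partial_\bx\mathcal H=-F\,\partial_\bx b=\dot\bp$, as required. The remaining equation, for $\pi_t$, follows from the constancy of $\mathcal H$ along the curve, because $\dot t\neq0$.
\end{proof}

\section{Constants of motion among massive fields}
\label{Constants}

The charges are collected in the momentum map $J:T^*K\to\fg^*$, defined by $J(z)(\eta)=\mu_\eta(z)$. Let $\fn$ be the kernel of the representation of $\fg$ on $V$, and let $N\subset G$ be the corresponding compact, connected subgroup. Since $G$ is compact, we have a sum of commuting ideals $\fg=\fn\oplus\fn'$. Denote by $J_\fn$ the restriction of $J$ to $\fn$. By Chevalley's theorem, the $N$-invariant polynomials on $\fn^*$ have $\operatorname{rank}\fn$ independent generators, the Casimir invariants. They separate the coadjoint orbits, because $N$ is compact.

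\begin{proposition}\label{Conservation}
For every multiplet and every pulse, $J_\fn(z(s))$ remains on a single coadjoint orbit of $N$ along each geodesic.
\end{proposition}

\begin{proof}
Let $C$ be a Casimir invariant. The tensors $e(v)$ are $N$-invariant, so the functions $H_v$ Poisson-commute with $J_\fn$, and hence with $C\circ J_\fn$. The function $C\circ J_\fn$ is $G$-invariant, so it also commutes with every $\mu_\eta$. It is therefore conserved by \eqref{System}.
\end{proof}

In the remainder of this section and in the next two, we assume (H). Let $K_0\subset K$ be the set where $G$ acts freely. By the principal orbit theorem \cite[ch.~IV]{Bredon}, it is open and dense, and $Q=K_0/G$ is a connected manifold. Since $G$ is connected, so is $K_0$. We give $Q$ the quotient metric.

Over $K_0$, a covector is determined by $J(z)$ and by its component $p^\perp$ normal to the orbit, and these two are arbitrary. If $I_y(\eta,\eta)=|\eta_y|^2$ denotes the inner product induced on $\fg$, then
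\beq\label{Split}
|p|^2=|p^\perp|^2+I_y^{-1}\big(J(z),J(z)\big)\ .
\eeq
The set of regular states is
\[
\Omega=\{(y,p):\ y\in K_0,\ p^\perp\neq0\}\ .
\]
For a coadjoint orbit $\OO\subset\fn^*$, put
\[
\Sigma=\Omega\cap J_\fn^{-1}(\OO)\ .
\]
This is a bundle over $K_0$ with fibre $(\R^{\dim Q}\setminus\{0\})\times\OO\times\fn'^*$. Since $\dim Q\geq2$, it is a connected manifold.

Write $\fn\cdot z$ for the tangent space to the $N$-orbit of $z$. It is the symplectic complement of $\ker\dd J_\fn$. By equivariance of $J_\fn$, the tangent space to $\Sigma$ and its symplectic complement are
\beq\label{Tangent}
T_z\Sigma=\ker\dd J_\fn+\fn\cdot z\ ,\qquad\quad (T_z\Sigma)^\omega=\ker\dd J_\fn\,\cap\,\fn\cdot z\ .
\eeq

\section{Generic multiplets}
\label{Generic}

To move a particle in all directions of $\Sigma$, a multiplet must be able to distinguish between nearby internal geodesics. Given a vector $\delta$ tangent to $T^*K$ at $z$, define a $V^*$-valued function of $s$ by
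\beq\label{Response}
F_e(s)(v)=\dd\big(f_{e(v)}\circ\phi_s\big)(\delta)\ .
\eeq
It vanishes identically when $\delta\in\fn\cdot z$, by symmetry. We need the converse.

\begin{condR}
For every $z\in\Omega$ and every $\delta\notin\fn\cdot z$, the Taylor series of $F_e$ at $s=0$ is non-zero.
\end{condR}

The next lemma shows that a failure at a single pair $(z,\delta)$ imposes infinitely many independent conditions on $e$.

\begin{lemma}\label{InfiniteRank}
Fix $z=(y,p)\in\Omega$ and $\delta\notin\fn\cdot z$. The linear map that sends $e\in\EE$ to the Taylor series of $F_e$ at $s=0$ has infinite rank.
\end{lemma}

\begin{proof}
Let $y(s)$ be the projection of $\phi_sz$ to $K$, and let $Y(s)$ be the projection of $\dd\phi_s(\delta)$ to $TK$. In the first two steps we use local multiplets. These are defined only on an invariant neighbourhood of $G\cdot y$, and need not be divergence-free. They are still trace-free in the scalar case.

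\medskip\noindent
\emph{Step 1: some local multiplet has $F_e(0)\neq0$.}
Take $e(v)=\theta(v)\,w$, where $\theta$ is an equivariant $V^*$-valued function and $w$ is an invariant tensor of the appropriate kind. Since the action is free, the values $\theta(y)$ and $w_y$ are arbitrary. Suppose that
\beq\label{Vanishing}
F_e(0)=f_w(z)\,\dd\theta(Y(0))+\dd f_w(\delta)\,\theta(y)
\eeq
vanishes for all $\theta$ and $w$. Since $p\neq0$ and $k\geq2$, there is a $w$ with $f_w(z)\neq0$. Replacing it by $\psi w$, where $\psi$ is any invariant function with $\psi(y)=0$, we find that $\dd\psi(Y(0))=0$. So $Y(0)=\eta_y$ for some $\eta\in\fg$.

The vector $\delta'=\delta-\eta\cdot z$ is then tangent to the fibre $T_y^*K$. As $f_w$ is invariant, the vanishing of \eqref{Vanishing} becomes
\[
f_w(z)\ \eta\cdot\theta(y)+\dd f_w(\delta')\ \theta(y)=0\qquad\text{for all }\theta(y)\in V^*\ .
\]
Thus $\eta$ acts on $V^*$ as a real scalar. This scalar is zero, because $G$ is compact. Hence $\eta\in\fn$, and $\dd f_w(\delta')=0$ for every $w$. Regarding $\delta'$ as a covector, $\dd f_w(\delta')$ equals $\delta'(w_y)$ or $\delta'(w_yp^\sharp)$. In both cases the arguments fill $T_yK$, so $\delta'=0$. This gives $\delta\in\fn\cdot z$, a contradiction.

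\medskip\noindent
\emph{Step 2: local multiplets give infinitely many independent series.}
Since $z$ is regular, $y(s)$ projects to an embedded curve in $Q$ for small $s$. So there is an invariant function $\psi$ with $\psi(y(s))=s$. For the multiplet of step 1 and $j\geq1$,
\[
F_{\psi^je}(s)=s^jF_e(s)+j\,s^{j-1}\beta(s)\ ,\qquad\quad
\beta(s)(v)=\dd\psi(Y(s))\,f_{e(v)}(\phi_sz)\ .
\]
If $\beta(0)\neq0$, this function vanishes to order exactly $j-1$. If $\beta(0)=0$, its series starts with $(F_e(0)+j\beta'(0))\,s^j$, and this term is zero for at most one $j$. In either case we obtain non-zero series with infinitely many different orders of vanishing.

\medskip\noindent
\emph{Step 3: each local multiplet has the same series as an element of $\EE$.}
For scalars, it is enough to multiply by an invariant cut-off function. For vectors, we must also remove the divergence.

Since $\dim Q\geq2$, there is a non-vanishing local vector field on $Q$ that is orthogonal to the projection of $y(s)$ along that curve. Let $w$ be its lift orthogonal to the orbits. It is invariant and satisfies $\mu_w(\phi_sz)=0$ for small $s$. Choose a local hypersurface in $Q$ that contains the projected curve and is transverse to the vector field. Its preimage in $K$ is an invariant hypersurface that contains $y(s)$ and is transverse to $w$. With zero data on this hypersurface, solve the linear ordinary differential equation
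\[
w(\rho)+\rho\,\dive w=-\dive e
\]
for a $V^*$-valued function $\rho$. The solution is equivariant, by uniqueness. So $\tilde e=e+\rho w$ is a divergence-free local multiplet. The function $\mu_{\rho w}=\rho\,\mu_w$ is a product of two factors that vanish at $\phi_sz$, so its differential vanishes there. Therefore $F_{\tilde e}=F_e$ for small $s$.

Finally, let $\chi$ be an invariant cut-off function equal to $1$ near $G\cdot y$. Each function $\dive(\chi\tilde e(v))$ has zero integral and compact support in $K\setminus G\cdot y$. This open set is connected, since the orbit has codimension at least two. So the function is the divergence of a vector field $Z(v)$ with compact support in that set. We can choose $Z$ linear in $v$ and, after averaging over $G$, equivariant. Then $\chi\tilde e-Z$ belongs to $\EE$ and agrees with $\tilde e$ near $G\cdot y$.
\end{proof}

\begin{proposition}\label{Residual}
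The multiplets satisfying condition {\rm (R)} form a residual, hence dense, subset of $\EE$. When $G$ is trivial, this subset is also open.
\end{proposition}

\begin{proof}
The pairs $(z,\delta)$ in condition (R) form an open subset of $T(T^*K)$, of dimension $4k$. Fix one pair. By lemma \ref{InfiniteRank}, we can choose $4k+1$ components of Taylor coefficients of $F_e$, defining a linear map $L_{z,\delta}:\EE\to\R^{4k+1}$, and a subspace $\mathcal F\subset\EE$ of dimension $4k+1$ on which this map is invertible. The map depends smoothly on $(z,\delta)$, so it remains invertible on $\mathcal F$ for all pairs in a compact neighbourhood $D$.

Let $\EE_D$ be the set of multiplets such that $L_{z,\delta}(e)=0$ for some pair in $D$. It is closed, because $D$ is compact. Given $e\in\EE$, the elements $e'\in\mathcal F$ with $e+e'\in\EE_D$ form the image of the smooth map
\[
D\longrightarrow\mathcal F\ ,\qquad (z,\delta)\longmapsto-\big(L_{z,\delta}|_{\mathcal F}\big)^{-1}L_{z,\delta}(e)\ .
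\]
This image has measure zero, since $4k<\dim\mathcal F$. So $\EE_D$ has empty interior. Countably many sets $D$ cover all pairs, and (R) holds outside the union of the corresponding sets $\EE_D$.

When $G$ is trivial, the pairs are those with $p\neq0$ and $\delta\neq0$. Rescaling $p$ only rescales $s$ and the functions $f_w$. So it is enough to check (R) on the compact set where $p$ and $\delta$ have unit norm. A non-zero Taylor coefficient stays non-zero under small changes of $(z,\delta,e)$, and openness follows by compactness.
\end{proof}

\section{Attainable masses and charges}
\label{Attainable}

\subsection*{The selection rules}

Weak fields cannot stop or reverse the internal motion. Instead, we wait for that motion to return close to its starting point. The following lemma is proved in appendix \ref{Appendix}.

\begin{lemma}\label{Recurrence}
Let $\WW$ be a non-empty open subset of $\Sigma$. There are a point $z_*\in\WW$ and arbitrarily large numbers $S$ such that $\phi_Sz_*\in\WW$.
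\end{lemma}

We can now prove the main result.

\begin{theorem}\label{Main}
Let $(K,g)$ be a closed, connected Riemannian manifold, and let $G$ be a compact, connected group of isometries satisfying {\rm (H)}. Let $V\neq0$ be a finite-dimensional real representation of $G$, and let $\fn$ be the ideal of $\fg$ that acts trivially on it. For a residual set of vector multiplets of type $V$, and for a residual set of scalar multiplets of type $V$, the following holds. For every $m_0\geq0$, all regular states $z,z'$ and all 4-velocities $U,U'$, these conditions are equivalent:
\begin{enumerate}
\item Some pulse takes $(U,z)$ to $(U',z')$;
\item For every $r$ and every $\varepsilon>0$, some pulse with $C^r$ norm less than $\varepsilon$ takes $(U,z)$ to $(U',z')$;
\item The charges $J_\fn(z)$ and $J_\fn(z')$ lie on the same coadjoint orbit.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 2 implies 1, and 1 implies 3 by proposition \ref{Conservation}. In view of proposition \ref{Residual}, it remains to show that 3 implies 2 when $e$ satisfies (R). Fix $r$, $\varepsilon$ and the manifold $\Sigma$ that contains the two states. In the first two steps the 4-velocity is fixed, and we omit it from the notation.

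\medskip\noindent
\emph{Step 1: transitions close to free motion.}
Suppose that $z_0$ and $\phi_Tz_0$ belong to $\Sigma$, with $T>0$. We claim that $z_1\reach z_2$ for all $(z_1,z_2)$ in a neighbourhood of $(z_0,\phi_Tz_0)$ in $\Sigma\times\Sigma$.

Write $X[f]$ for the Hamiltonian vector field of $f$. By variation of constants, the derivative of the endpoint of \eqref{System} at the zero control, in the direction of $(\eta(s),v(s))$, is the image under $\dd\phi_T$ of
\[
\int_0^TX\big[\mu_{\eta(s)}+f_{e(v(s))}\circ\phi_s\big](z_0)\ \dd s\ .
\]
We have used that $\phi_s$ is symplectic and preserves $\mu_\eta$. As the control ranges over the smooth functions with compact support in $(0,T)$, these integrals form a vector space $R$. If $\delta$ is symplectically orthogonal to $R$, then $\dd J(\delta)=0$ and $F_e$ vanishes on $(0,T)$. Condition (R) gives $\delta\in\fn\cdot z_0$. Comparing with \eqref{Tangent}, we get $R^\omega\subset(T_{z_0}\Sigma)^\omega$, and so $T_{z_0}\Sigma\subset R$.

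Choose controls $a_1,\dots,a_d$ whose integrals span $T_{z_0}\Sigma$, and define $\Psi$ as in lemma \ref{Realization}. The Casimir invariants are conserved and $\Omega$ is open. So $(z_1,\zeta)\mapsto(z_1,\Psi(z_1,\zeta))$ maps a neighbourhood of $(z_0,0)$ in $\Sigma\times\R^d$ into $\Sigma\times\Sigma$. It is a submersion at $(z_0,0)$. The claim follows from the implicit function theorem and lemma \ref{Realization}.

\medskip\noindent
\emph{Step 2: all transitions within $\Sigma$.}
Take any $z_0\in\Sigma$, and choose $T>0$ so small that $\phi_{\pm T}z_0\in\Sigma$. Apply step 1 to the pairs $(z_0,\phi_Tz_0)$ and $(\phi_{-T}z_0,z_0)$. We obtain an open neighbourhood $\WW$ of $z_0$ in $\Sigma$ such that
\[
z_1\reach\phi_Tz_2\qquad\text{and}\qquad\phi_{-T}z_1\reach z_2\qquad\quad\text{for all }z_1,z_2\in\WW\ .
\]
Lemma \ref{Recurrence} provides $z_*\in\WW$ and $S>2T$ with $\phi_Sz_*\in\WW$. So for all $z_1,z_2\in\WW$ we have
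\[
z_1\ \reach\ \phi_Tz_*\ \reach\ \phi_{-T}(\phi_Sz_*)\ \reach\ z_2\ ,
\]
where the middle transition is free motion. Thus, mutual reachability is an equivalence relation on $\Sigma$ with open classes. Since $\Sigma$ is connected, there is only one class.

\medskip\noindent
\emph{Step 3: the 4-velocity.}
Some function $f_{e(v)}$ is non-zero somewhere on $\Sigma$. Otherwise, for $z_0\in\Sigma$, all the functions $f_{e(v)}(\phi_sz_0)$ would vanish for small $s$. By homogeneity, the same would hold after a small rescaling of $p$. The radial vector at $z_0$ would then violate (R), since it changes $H$ and so does not lie in $\fn\cdot z_0$.

Choose $z_0\in\Sigma$ with $f_{e(v)}(z_0)\neq0$, and take $T$ small. By lemma \ref{Boost} and step 2, every 4-velocity has a neighbourhood in which
\[
(U_1,z_0)\reach(U_2,\phi_Tz_0)\reach(U_2,z_0)\ .
\]
The hyperboloid of 4-velocities is connected, so $(U,z_0)\reach(U',z_0)$ for all $U$ and $U'$. Using step 2 twice more, we get $(U,z)\reach(U,z_0)\reach(U',z_0)\reach(U',z')$.
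\end{proof}

\subsection*{Consequences}

The theorem identifies all the constants of motion, and it gives the attainable values of mass and charge.

\begin{corollary}\label{Complete}
Take a multiplet as in theorem \ref{Main} and fix $m_0$.
\begin{enumerate}
\item If a continuous function of $(U,z)$ has the same value before and after every pulse, then it is a function of the Casimir invariants of $J_\fn(z)$.
\item Starting from a regular state $z$, arbitrarily weak pulses produce a particle with mass $m$ and charges $J=\lambda$ whenever $\lambda|_\fn$ lies on the coadjoint orbit of $J_\fn(z)$ and
\[
m^2>m_0^2+\inf_{y\in K_0}I_y^{-1}(\lambda,\lambda)\ .
\]
No other values occur among regular final states.
\end{enumerate}
\end{corollary}

\begin{proof}
By the theorem, on regular states the function has the form $C\circ J_\fn$, with $C$ constant on coadjoint orbits. The map $J_\fn:\Omega\to\fn^*$ is a surjective submersion, so $C$ is continuous. The equality extends to all states because $\Omega$ is dense. The second assertion follows from \eqref{Mass} and \eqref{Split}, since $|p^\perp|$ can be any positive number.
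\end{proof}

For example, let $G=\mathrm U(1)$ be generated by an electromagnetic Killing field $\xi$, with $\dim K\geq3$, and consider null geodesics. The inequality in the corollary becomes
\beq\label{ChargeBound}
|q_\xi|<m\,\max\nolimits_K|\xi|\ .
\eeq
Its non-strict version holds for every state, by the Cauchy-Schwarz inequality \cite{Bap2}.

\begin{consequence}
A generic charged multiplet can give a particle in a regular state any mass and charge satisfying \eqref{ChargeBound}. A generic neutral field can give it any mass satisfying \eqref{ChargeBound} with the initial charge. In both cases the final velocity is arbitrary, and there is no threshold in the amplitude of the fields.
\end{consequence}

Taking $G$ trivial and $V=\R$, we obtain a statement with no exceptional states and no assumptions on symmetry.

\begin{corollary}\label{OneField}
Let $(K,g)$ be any closed, connected Riemannian manifold of dimension at least two. For an open dense set of divergence-free vector fields $e$, arbitrarily weak pulses of the single gauge field $A=B\,e$ take every state $(U,z)$ with $p\neq0$ to every other. The same holds for a single Higgs-like scalar, for an open dense set of trace-free symmetric tensors $e$.
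\end{corollary}

Finite sums of eigenfields of the Hodge Laplacian are dense among the divergence-free vector fields. So, on any such $K$, finitely many levels of the Kaluza-Klein tower of vector fields are enough to produce all these transitions.

\begin{remark}
Neither part of (H) can simply be omitted. If $K$ is a circle and $G$ is trivial, the sign of $p$ is conserved. For the other part, let $G=\mathrm{SU}(3)$ act on $K=(\mathrm{SU}(3)/T^2)\times K'$. Take a product metric whose first factor is invariant and has different scales on the three root spaces. All invariant vector fields come from $K'$. So neutral vector multiplets conserve the kinetic energy of the first factor. This energy is not a function of the Casimir invariants, because the Weyl group permutes the root spaces.
\end{remark}

\section{Mass and charge variation on Einstein backgrounds}
\label{Waves}

Now let $K$ be a flat torus of dimension $k\geq2$. The components of $p$ are, up to sign, the $k$ abelian charges of the particle, and $m^2=m_0^2+|p|^2$. In this section $u$ and $v$ denote null coordinates on $M_4$.

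We use a known form of the vacuum equations. Consider a Brinkmann metric with flat transverse coordinates $X^i$,
\[
-2\,\dd u\,\dd v+\Phi(u,X)\,\dd u^2+2\,W_i(u,X)\,\dd X^i\,\dd u+\delta_{ij}\,\dd X^i\dd X^j\ .
\]
Put $W_{ij}=\partial_iW_j-\partial_jW_i$. The metric is Ricci-flat if and only if \cite{FIZ}
\beq\label{Vacuum}
\partial^jW_{ij}=0\ ,\qquad\quad\Delta\Phi=\tfrac12\,W_{ij}W^{ij}+2\,\partial_u\partial^iW_i\ .
\eeq

Take $X=(x^1,x^2,y)$. Let $\ell\neq0$ belong to the lattice of wave vectors of $K$, and let $w\in\R^k$ be a unit vector orthogonal to $\ell$. For arbitrary smooth functions $\alpha(u)$ and $\theta(u)$, put
\beq\label{Profile}
\psi=\alpha\,\exp(|\ell|x^1)\,\cos(\ell\cdot y+\theta)\ ,\qquad
h=-\tfrac14\,\alpha^2\,\big[\exp(2|\ell|x^1)-1-2|\ell|x^1\big]\ .
\eeq
Define a submersive metric by
\beq\label{Wave}
g_M=-2\,\dd u\,\dd v+h\,\dd u^2+(\dd x^1)^2+(\dd x^2)^2\ ,\qquad A=\psi\,w\,\dd u\ ,\qquad g_K=g\ .
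\eeq
The gauge field takes values in the span of $\cos(\ell\cdot y)\,w$ and $\sin(\ell\cdot y)\,w$. These vector fields are divergence-free and not Killing, and translations along $\ell$ rotate them into each other. So they describe a massive, charged gauge field.

This metric has the Brinkmann form, with $W=-\psi w$ and $\Phi=h+\psi^2$. The function $\psi$ is harmonic in $X$ and constant along $w$. Hence
\[
\partial^iW_i=0\ ,\qquad\partial^jW_{ij}=0\ ,\qquad\tfrac12\,W_{ij}W^{ij}=|\nabla\psi|^2\ .
\]
The point of the choice \eqref{Profile} is that $|\nabla\psi|^2=\alpha^2|\ell|^2\exp(2|\ell|x^1)$ does not depend on $y$. It equals $-\Delta h$. Therefore
\[
\Delta\Phi=\Delta h+2|\nabla\psi|^2=|\nabla\psi|^2\ ,
\]
and \eqref{Wave} is Ricci-flat. Wherever $\alpha$ vanishes, it is the flat product metric. So waves supported in disjoint intervals of $u$ can be placed one after the other.

\begin{theorem}\label{OnShell}
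Let $K$ be a flat torus of dimension at least two. Take any $m_0\geq0$ and any two internal states $z,z'$ with non-zero momenta. There is a smooth, Ricci-flat, submersive metric on $\R^4\times K$, with constant internal metric and equal to the flat product outside a slab $u_0<u<u_1$, that has a geodesic with $g_P(\dot\gamma,\dot\gamma)=-m_0^2$ entering the slab in the state $z$ and leaving it in the state $z'$.
\end{theorem}

\begin{proof}
The coordinate $v$ is cyclic, so we can take $u=s$. The geodesic equations of \eqref{Wave} for the transverse variables are
\beq\label{WaveGeodesic}
\dot y=p+\psi w\ ,\qquad\dot p=-(p\cdot w)\,\nabla_y\psi\ ,\qquad
\ddot x^1=\tfrac12\,\partial_{x^1}h-(p\cdot w)\,\partial_{x^1}\psi\ ,\qquad\ddot x^2=0\ .
\eeq
The normalization of $\dot\gamma$ then determines $v(s)$. Given initial data $(y_0,p_0)$ at $u=0$ and a profile $\alpha$ with compact support in $u>0$, define
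\[
p(u)=p_0+(p_0\cdot w)\,\ell\int_0^u\alpha\ ,\qquad y(u)=y_0+\int_0^up\ ,\qquad\theta(u)=\frac\pi2-\ell\cdot y(u)\ .
\]
Use this $\theta$ in the metric. Along the curve $x^1=x^2=0$, $y=y(u)$, we have $\psi=\partial_{x^1}\psi=\partial_{x^1}h=0$ and $\nabla_y\psi=-\alpha\,\ell$. Since $\ell\cdot w=0$, the curve solves \eqref{WaveGeodesic}.

If $p_0$ is not parallel to $\ell$, we can choose $w$ with $p_0\cdot w\neq0$. So one wave adds any real multiple of $\ell$ to the momentum. The new momentum is again not parallel to $\ell$, so this move can be undone by another wave. Since $k\geq2$, for each $p_0\neq0$ there is a basis of $\R^k$ made of wave vectors not parallel to $p_0$. Successive small moves along these vectors reach a whole neighbourhood of $p_0$. As $\R^k\setminus\{0\}$ is connected, finitely many waves join any two non-zero momenta.

To adjust the internal position, add a last slab with $h=0$ and $A=\beta(u)\,\dd u$, where $\beta$ has compact support and values in the constant vector fields on $K$. This metric is flat. It leaves $p$ unchanged and adds the arbitrary vector $\int\beta$ to the free displacement of $y$.
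\end{proof}

Only the integrals of $\alpha$ and $\beta$ are constrained, so their amplitudes can be as small as desired. The internal volume is constant, so the rescaling to the Einstein frame discussed in \cite{Bap2} is a constant as well. Unlike the pulses of theorem \ref{Main}, these waves are not localized. They grow exponentially in one transverse direction. Also, the theorem does not prescribe the final 4-velocity.

\section{Models with bounded mass variation}
\label{Bounded}

\subsection*{Group manifolds}

Let $K$ be a compact, connected Lie group with a left-invariant metric. As in \cite{Bap1,Bap2}, let the gauge fields take values in the right-invariant vector fields, which are Killing, and in the left-invariant ones, which in general are not. In our language, $G=K$ acts by left translations, and the left-invariant fields form a vector multiplet on which $G$ acts trivially. So $\fn=\fg$. Assumption (H) fails, because the action is transitive, but the selection rules remain the same.

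\begin{proposition}\label{Groups}
In this model, the three conditions of theorem \ref{Main} are equivalent for all states with non-zero internal momentum.
\end{proposition}

\begin{proof}
For a coadjoint orbit $\OO\neq\{0\}$, put $\Sigma=J^{-1}(\OO)\simeq K\times\OO$. This is a connected manifold, and \eqref{Tangent} holds. In the left trivialization $T^*K\simeq K\times\fg^*$, the functions $\mu_w$ with $w$ left-invariant are the linear functions on the second factor. The common kernel of their differentials is therefore $\fg\cdot z$. So $F_e(0)\neq0$ for every $\delta\notin\fg\cdot z$, which is condition (R) at every state. Each level set of $J$ is a compact manifold with a smooth, positive, $\phi_s$-invariant measure. So lemma \ref{Recurrence} follows directly from Poincar\'e's recurrence theorem. The proof of theorem \ref{Main} used (H) only through these facts.
\end{proof}

For $K=\mathrm{SU}(3)$, the quadratic invariant found in \cite{Bap2} and the cubic Casimir invariant therefore form a complete set. On any compact group, $|p|^2$ is bounded above and below by constant multiples of a positive quadratic Casimir invariant. So no pulse in this model can increase the mass by more than a fixed factor.

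\subsection*{Compactness of the gauge algebra}

A bound of this kind is a strong constraint on the gauge fields. The next result makes no assumption of symmetry or genericity.

\begin{theorem}\label{Compact}
Let $\fh$ be a finite-dimensional space of vector fields on a closed, connected Riemannian manifold $(K,g)$. Consider pulses of any size with $g_K=g$ and with $A$ taking values in $\fh$. Suppose that there is a constant $C$ such that $m_{\rm final}\leq C\,m_{\rm initial}$ for all these pulses and all null geodesics. Then the Lie algebra generated by $\fh$ is finite-dimensional, and is a direct sum of abelian and compact simple algebras.
\end{theorem}

\begin{proof}
Take $w\in\fh$ and a smooth function $\rho$ with compact support in $(0,1)$ and integral one. By the construction in lemma \ref{Realization}, which does not use the divergence condition, the control $A(\dot\gamma_M)=T^{-1}\rho(s/T)\,w$ is realized by a pulse. In the parameter $s/T$, the internal Hamiltonian is $TH+\rho\,\mu_w$. So, as $T\to0$, the endpoint map converges locally uniformly to the cotangent lift of the time-one flow of $w$.

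Let $\Gamma\subset\mathrm{Diff}(K)$ be the group generated by these flows. Concatenating pulses and passing to the limit, we see that the cotangent lift of each element of $\Gamma$ multiplies $|p|$ by at most $C$. Since $\Gamma$ contains inverses, all its elements are $C$-Lipschitz. By the Arzel\`a-Ascoli theorem, its uniform closure $\overline\Gamma$ is a compact group of Lipschitz homeomorphisms. A theorem of Repov\v s and \v S\v cepin says that a locally compact group acting effectively by Lipschitz homeomorphisms on a connected Riemannian manifold is a Lie group \cite{RS}. So $\overline\Gamma$ is a compact Lie group.

Let $\mathfrak l\supset\fh$ be the set of smooth vector fields whose flows lie in $\overline\Gamma$. Each flow is a continuous one-parameter subgroup, so $\mathfrak l$ injects into the Lie algebra of $\overline\Gamma$. The Trotter product formula and the commutator formula hold both for flows of smooth vector fields on $K$ and for one-parameter subgroups of $\overline\Gamma$. Hence $\mathfrak l$ is closed under sums and brackets, and the injection preserves them, up to the usual sign of the bracket. The algebra generated by $\fh$ is thus isomorphic to a subalgebra of a compact Lie algebra. It inherits an invariant inner product, which gives the stated decomposition.
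\end{proof}

So if the gauge fields of a model do not close into a compact Lie algebra, they can increase the mass of test particles by arbitrarily large factors. This recalls the derivation of compact gauge groups for massive vector bosons from tree-level unitarity \cite{CLT}, although the hypothesis here is purely classical. The theorem gives a necessary condition only.

\appendix

\section{Recurrence at fixed charges}
\label{Appendix}

Here we prove lemma \ref{Recurrence}. Some care is needed because the level sets of $J$ can be singular when the action is not free. We use the slice theorem and the orbit type stratification \cite{Bredon}.

Choose $\lambda\in J(\WW)$, and let $\Lambda$ be the set of points of $J^{-1}(\lambda)$ where $\dd J$ is surjective. This is a $\phi_s$-invariant manifold of dimension $2k-\dim G$. It contains all the points of $J^{-1}(\lambda)$ that lie over $K_0$. Dividing the Liouville measure by Lebesgue measure on $\fg^*$ gives a smooth, positive, $\phi_s$-invariant measure $\nu$ on $\Lambda$. For large $E$, the set $\WW\cap\Lambda\cap\{H<E\}$ is non-empty and open in $\Lambda$. By Poincar\'e's recurrence theorem, it is therefore enough to show that
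\beq\label{Finite}
\nu\big(\Lambda\cap\{H<E\}\big)<\infty\ .
\eeq

First consider the part over $K\setminus K_0$. This is a finite union of connected orbit type strata. Let one of them have codimension $d$, and let $y$ be a point on it. Since $K_0$ is dense, the slice theorem shows that the non-trivial group $G_y$ has a free orbit in the $d$-dimensional normal space to the stratum. That orbit lies in a sphere, so $\dim G_y\leq d-1$.

Along the stratum, the linear maps $J:T_y^*K\to\fg^*$ have constant rank $\dim G-\dim G_y$. The covectors mapped to the orthogonal projection of $\lambda$ onto $J(T_y^*K)$ form a smooth affine bundle over the stratum. It contains the part of $\Lambda$ over the stratum, and its dimension is
\[
(k-d)+(k-\dim G+\dim G_y)\ \leq\ \dim\Lambda-1\ .
\]
So the part of $\Lambda$ over $K\setminus K_0$ has measure zero.

For $y\in K_0$, the map $J:T_y^*K\to\fg^*$ is surjective. Its Jacobian is $(\det I_y)^{1/2}$, which is a constant multiple of the volume of the orbit $G\cdot y$. The part of the affine space $J^{-1}(\lambda)\cap T_y^*K$ where $H<E$ has Euclidean volume bounded independently of $y$. So the measure in \eqref{Finite} is at most a constant times
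\[
\int_{K_0}\frac{\mathrm{vol}_g}{\mathrm{Vol}(G\cdot y)}\ =\ \mathrm{Vol}(Q)\ .
\]

It remains to see that $Q$ has finite volume. Fix $y_0\in K_0$. Every orbit is joined to $G\cdot y_0$ by a shortest geodesic, which is normal to $G\cdot y_0$. After acting with $G$, we may assume that it starts at $y_0$. So the exponential map induces a Lipschitz map from a ball of radius $\operatorname{diam}K$ in the normal space at $y_0$ onto $K/G$. This ball has dimension $\dim Q$. Hence $K/G$ has finite Hausdorff measure in that dimension. On $Q$, this measure is the Riemannian volume, and \eqref{Finite} follows. \qed

\end{document}
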